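# Four-thirds relation between the superfluid and condensate fractions of a uniform Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The superfluid and condensate fractions of an interacting Bose gas are derived from the exact canonical Gibbs state, with a controlled error, for every fixed ratio $0<T/T_c<1$. The potential is positive definite and of mean-field size. Its strength may grow as a small power of the number of atoms, which makes a contact limit accessible. It is proved that interactions increase the superfluid and condensate fractions in the universal ratio $4:3$, and an explicit criterion decides which fraction is larger. For arbitrarily strong interactions, in approximations with a gapless Bogolubov spectrum, the same relation holds as an inequality with an optimal constant. The critical behavior of the self-consistent mean-field theory is also found analytically, correcting earlier expansions.

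**PACS numbers:** 03.75.Hh, 03.75.Kk, 05.30.Jp

## 1. Introduction

Condensation and superfluidity are measured by two different numbers. The condensate fraction $n_0$ counts the atoms with zero momentum, while the superfluid fraction $n_s$ is the part of the mass that does not follow slowly moving walls. In a cold dilute gas both are close to one. In liquid helium they differ by an order of magnitude.

Yukalov and Yukalova [1] compared the two fractions in a self-consistent mean-field approximation. From expansions and numerical solutions they concluded that $n_s>n_0$ below the critical temperature $T_c$, and that both vanish continuously there. The order of the transition was questioned in Ref. [2] and defended numerically, with a modified anomalous average, in Ref. [3]. The weakly interacting gas has also been studied by classical-field and diagrammatic methods [4,5]. The ratio $4/3$ obtained below can be anticipated by a formal expansion of the Bogolubov and Landau formulas, and the same number is known for the depletions caused by weak disorder [6].

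Rigorous results on the superfluid fraction of a continuum gas concern the ground state [7,8]. At temperatures of order $T_c$, condensation was proved in the Gross-Pitaevskii limit in Ref. [9]. The closest work is that of Deuchert, Nam, and Napiórkowski [10], continued in Ref. [11]. It gives the grand canonical state and its density matrices for a fixed mean-field potential. Its trace-norm error $N^{-1/48}$ does not resolve the interaction correction to $n_s$, which is of order $N^{-1/3}$. Recent preprints [12] treat the condensate of dilute hard spheres in the thermodynamic limit, at zero and small temperatures. To our knowledge, the superfluid fraction of an interacting continuum gas at $T\sim T_c$ has not been rigorously derived from the many-body Hamiltonian.

The aim of this paper is to give such a derivation, accurate enough to compare $n_s$ with $n_0$. The main result is Eqs. (34) and (35). Section 4 returns to the setting of Ref. [1] and proves a sharp form of its inequality for all interaction strengths. We set $\hbar=k_B=m=1$ and $\beta=1/T$.

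## 2. Uniform Bose System

Consider $N$ bosons in a periodic cube whose side is the unit of length. Then $\mathbf k\in2\pi\mathbb Z^3$, and we write $e_k=k^2/2$. The pair potential is

$$\Phi(\mathbf r)=\frac1N\sum_k v_k e^{i\mathbf k\cdot\mathbf r}. \tag{1}$$

The coefficients may depend on $N$. We assume only that, for some $\Lambda$,

$$v_k=v_{-k}\ge0\quad(k\ne0),\qquad \sum_k|k|v_k\le\Lambda,\qquad \ln^2N\le\Lambda\le N^{1/40}. \tag{2}$$

From here on, sums and products over momenta exclude $k=0$. Up to a constant, the Hamiltonian is

$$H=H_0+W,\qquad H_0=-\frac12\sum_{j=1}^N\nabla_j^2,\qquad W=\frac1{2N}\sum_kv_k\Big|\sum_{j=1}^Ne^{i\mathbf k\cdot\mathbf r_j}\Big|^2 . \tag{3}$$

Conditions (2) give

$$W\ge0,\qquad |\nabla W|^2\equiv\sum_j|\nabla_jW|^2\le N\Lambda^2. \tag{4}$$

All estimates will depend on the potential only through $\Lambda$. By uniform approximation at fixed $N$, we may therefore take $\Phi$ to be a trigonometric polynomial.

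Introduce

$$T_c=2\pi\left[\frac N{\zeta(3/2)}\right]^{2/3},\qquad \nu=1-\left(\frac T{T_c}\right)^{3/2}. \tag{5}$$

In Secs. 2 and 3, $\nu\in(0,1)$ is fixed and $N$ is large, so that $T$ is of order $N^{2/3}$. Constants $C$, and those in $O(\cdot)$, depend only on $\nu$. The symbol $\|\cdot\|_p$ denotes the Schatten norm.

Let $\hat N_1=\sum_ka_k^\dagger a_k$, and let $\hat{\mathbf P}$ be the total momentum. The fractions are defined as in Ref. [1],

$$n_0=1-\frac{\langle\hat N_1\rangle}N,\qquad n_s=1-\frac{\langle\hat{\mathbf P}^2\rangle}{3NT}, \tag{6}$$

but the averages are taken in the exact state $e^{-\beta H}/{\rm Tr}\,e^{-\beta H}$ of $N$ bosons. The potential will enter the answer through the single number

$$S=\sum_k\left(\frac1{e_k}-\frac1{e_k+2\nu v_k}\right)\ge0. \tag{7}$$

## 3. Fractions in the Gibbs State

We first calculate the normalized averages $\langle\cdot\rangle_\varrho$ for the operator

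$$\varrho=e^{-\beta H_0/2}e^{-\beta W}e^{-\beta H_0/2}, \tag{8}$$

and then bound their distance from the Gibbs averages. For complex $|u|,|\lambda|\le1$, put

$$\Xi(u,\lambda)={\rm Tr}\left[e^{-\beta(H_0+\lambda\hat N_1-u\hat P_x)}e^{-\beta W}\right]. \tag{9}$$

The operators $\hat N_1$ and $\hat P_x$ commute with $H_0$, and $\langle\hat P_x\rangle_\varrho=0$ by parity. Hence, at $u=\lambda=0$,

$$\langle\hat N_1\rangle_\varrho=-T\,\partial_\lambda\ln\Xi,\qquad \beta\langle\hat P_x^2\rangle_\varrho=T\,\partial_u^2\ln\Xi. \tag{10}$$

The calculation combines three known tools. These are an auxiliary Gaussian field, used rigorously for Bose gases in Ref. [13], the contour representation of canonical traces [14], and the exponential conjugation of Davies [15].

### A. Free Sums

Write

$$\sum_ke^{-xe_k}=(2\pi x)^{-3/2}+\varphi(x). \tag{11}$$

By Poisson summation, $\varphi$ is smooth on $[0,\infty)$. At infinity, $\varphi^{(j)}(x)=O(x^{-3/2-j})$. Thus $\varphi$ and $x\varphi'$ are integrable and of bounded variation. Define

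$$\alpha=-\int_0^\infty\varphi(x)\,dx\approx0.4516. \tag{12}$$

Here $2\pi\alpha\approx2.8373$ is the Madelung constant of the simple cubic lattice in a neutralizing background.

Let $f_k=(e^{\beta e_k}-1)^{-1}$. Use $f_k=\sum_{j\ge1}e^{-j\beta e_k}$ and $f_k(1+f_k)=\sum_{j\ge1}je^{-j\beta e_k}$. Replacing the resulting sums of $\varphi(j\beta)$ and $j\beta\varphi'(j\beta)$ by integrals costs $O(1)$. Therefore

$$\sum_kf_k=(1-\nu)N-\alpha T+O(1),\qquad \frac\beta3\sum_kk^2f_k(1+f_k)=(1-\nu)N-\frac23\alpha T+O(1). \tag{13}$$

Let $D$ be the one-particle operator, diagonal in plane waves, with $d_0=1$ and, for $k\neq 0$, with the entries $d_k$ below. We set

$$d_k=e^{-\beta(e_k+\lambda-uk_x)},\qquad G_z(k)=\frac{zd_k}{1-zd_k},\qquad F(z)=\prod_k\frac1{1-zd_k}. \tag{14}$$

We regard $G_z$ as a diagonal operator on the modes $k\ne0$. Since $|k|\ge2\pi$, we have $2+|k|\le e_k/2$. For $|z|\le e^\beta$ this gives $|zd_k|\le e^{-\beta e_k/2}$, whence

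$$|G_z(k)|\le\frac{4T}{k^2}e^{-\beta k^2/8},\qquad \|G_z\|_2\le CT,\qquad \|G_z\|_1\le CN. \tag{15}$$

Put $z=e^{\beta w}$ with $|w|\le1$. The derivatives of ${\rm Tr}\,G_z$ in $w,u,\lambda$ are bounded by $\beta\sum_k|k|\,|G_z(1+G_z)|\le CT\ln N$. Together with Eq. (13), this yields

$$\frac{zF'(z)}{F(z)}={\rm Tr}\,G_z=(1-\nu)N+O(T\ln N). \tag{16}$$

Let $F_0$ be the value of $F(1)$ at $u=\lambda=0$. Since $\sum_k|k||G_1(k)|\le CT^2$,

$$C^{-1}F_0\le|F(1)|\le\prod_k\frac1{1-|d_k|}\le CF_0\qquad(|u|,|\lambda|\le1/N). \tag{17}$$

Also $Z_0\equiv{\rm Tr}\,e^{-\beta H_0}\le F_0$, because $F_0$ is the same sum over occupation numbers without the restriction $N_1\le N$.

### B. Static Field

Let $\xi(\mathbf r)=\sum_k\xi_ke^{i\mathbf k\cdot\mathbf r}$ be a real field of zero mean. The trace over the symmetric $N$-particle space is

$$Z(\xi)\equiv{\rm Tr}\,(De^{i\xi})^{\otimes N}=\oint\frac{dz}{2\pi i\,z^{N+1}}\,\frac1{\det(1-zDe^{i\xi})}, \tag{18}$$

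where the contour is a small circle around zero. In this subsection we suppose that

$$\sup|\xi|\le\eta\beta,\qquad \eta=C_0\Lambda N^{-1/6},$$

with a constant $C_0$ to be fixed in Sec. 3C. Note that $\beta\le\eta\to0$.

Set $M=e^{i\xi}-1$. Its operator norm is at most $\eta\beta$. All its diagonal elements in the plane-wave basis equal $M_{00}=O(\eta^2\beta^2)$. Label the constant mode by $0$ and its complement by $1$. The Schur formula gives

$$\det(1-zDe^{i\xi})=\frac{a(z)}{F(z)}\,[1-z+zb(z)], \tag{19}$$

$$a(z)=\det(1-G_zM_{11}),\qquad b(z)=-M_{00}-M_{01}(1-G_zM_{11})^{-1}G_zM_{10}.$$

By Eq. (15), $\|G_zM_{11}\|_2\le C\eta$ and $|{\rm Tr}\,G_zM_{11}|=|M_{00}{\rm Tr}\,G_z|\le C\eta^2$. Moreover, $M=i\xi+O(\eta^2\beta^2)$ in operator norm. Consequently, throughout $|z|\le e^\beta$,

$$a(z)=1+O(\eta^2),\qquad b(z)=\sum_k|\xi_k|^2G_z(k)+O(\eta^3\beta)=O(\eta^2\beta). \tag{20}$$

On the circle $|z|=e^\beta$ we have $|1-z|\ge\beta\ge2|zb(z)|$. By Rouché's theorem, expression (19) has exactly one zero $z_*$ inside this circle, and $z_*-1=z_*b(z_*)=O(\eta^2\beta)$. Cauchy's estimate gives $b'=O(\eta^2)$ for $|z-1|\le\beta/2$. Hence $\ln z_*=b(1)+O(\eta^4\beta)$.

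The function $(e^x-1)^{-1}-x^{-1}$ is bounded for $|\arg x|\le\pi/6$. Thus $G_1(k)=T/(e_k+\lambda-uk_x)+O(1)$ uniformly in $k$, and

$$\ln z_*=\frac{Q(u,\lambda)}{\nu N}+O(\eta^3\beta),\qquad Q(u,\lambda)\equiv\nu NT\sum_k\frac{|\xi_k|^2}{e_k+\lambda-uk_x}. \tag{21}$$

Enlarge the contour in Eq. (18) to $|z|=e^\beta$. This splits $Z=Z_{\rm pole}+Z_{\rm circ}$ into two terms holomorphic in $u,\lambda$. The first is $z_*^{-N}F(z_*)[1+O(\eta^2)]$. Integrating Eq. (16) from $1$ to $z_*$, we get

$$\ln\frac{z_*^{-N}F(z_*)}{F(1)}=-[\nu N+O(T\ln N)]\ln z_*=-Q+O(N\eta^3\beta+\eta^2\ln N).$$

Therefore

$$Z_{\rm pole}=F(1)\,e^{-Q}\left[1+O(\Lambda^3N^{-1/6})\right]\qquad(|u|,|\lambda|\le1). \tag{22}$$

On the circle, $|F(z)|\le\prod_k(1-e^\beta|d_k|)^{-1}$. To this product we apply Eqs. (16) and (17), with $u,\lambda$ replaced by their real parts. Since $\beta N$ is of order $N^{1/3}$,

$$|Z_{\rm circ}|\le N^Ce^{-\nu\beta N}F_0\le e^{-4\Lambda}F_0\qquad(|u|,|\lambda|\le1/N). \tag{23}$$

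### C. Averaging over the Field

Now let $\xi_k=\xi_{-k}^*$ be centered complex Gaussian variables, independent for different pairs $\pm\mathbf k$, with ${\mathbb E}|\xi_k|^2=\beta v_k/N$. Then

$$e^{-\beta W}={\mathbb E}\,e^{i\sum_j\xi(\mathbf r_j)},\qquad \Xi={\mathbb E}\,Z(\xi). \tag{24}$$

By conditions (2),

$${\mathbb E}\,\xi(\mathbf r)^2\le\frac{\beta\Lambda}N,\qquad {\mathbb E}|\xi(\mathbf r)-\xi(\mathbf r')|^2\le\frac{2\beta\Lambda}N|\mathbf r-\mathbf r'|.$$

Dudley's entropy bound [16] then gives ${\mathbb E}\sup|\xi|\le C(\beta\Lambda/N)^{1/2}$. By the Borell concentration inequality [16], $\sup|\xi|$ exceeds its mean by more than $x$ with probability at most $\exp(-Nx^2/2\beta\Lambda)$. Take $x^2=8\beta\Lambda^2/N$. For a suitable $C_0$, the assumption of Sec. 3B then fails with probability at most $e^{-4\Lambda}$.

For these exceptional fields we use $|e^{-Q}|\le1$. When $|u|,|\lambda|\le1/N$, we also have $|Z(\xi)|\le\prod_k(1-|d_k|)^{-1}\le CF_0$.

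Each $|\xi_k|^2$ is exponentially distributed, so that

$$R(u,\lambda)\equiv{\mathbb E}\,e^{-Q}=\prod_k\left[1+\frac{2\nu v_k(e_k+\lambda)}{(e_k+\lambda)^2-u^2k_x^2}\right]^{-1/2}. \tag{25}$$

In particular, $R_0\equiv R(0,0)\ge\exp(-\sum_kv_k/e_k)\ge e^{-\Lambda}$.

For $|u|,|\lambda|\le1/\Lambda$ we have ${\rm Re}\,Q(u,\lambda)\ge(1-1/\Lambda)Q(0,0)$. Jensen's inequality gives ${\mathbb E}|e^{-Q}|\le R_0^{1-1/\Lambda}\le CR_0$. Thus the relative error in Eq. (22) remains a relative error after averaging, even when $R_0$ is small. We obtain

$$\Xi/F(1)=R+R_1+R_2, \tag{26}$$

with holomorphic remainders satisfying

$$|R_1|\le C\Lambda^3N^{-1/6}R_0\quad(|u|,|\lambda|\le1/\Lambda),\qquad |R_2|\le Ce^{-3\Lambda}R_0\quad(|u|,|\lambda|\le1/N).$$

Here $R_1$ collects the error in Eq. (22) and the average of $-e^{-Q}$ over the exceptional fields. The term $R_2$ collects $Z_{\rm circ}$ and the average of $Z$ over those fields.

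By Cauchy's estimate, each derivative at the origin costs a factor of order $\Lambda$ for $R$ and $R_1$, and of order $N$ for $R_2$. Since $\Lambda\ge\ln^2N$, the term $R_2$ stays negligible. Hence the first two logarithmic derivatives of $\Xi/F(1)$ agree with those of $R$ up to $O(\Lambda^5N^{-1/6})$. From Eq. (25), at the origin,

$$\partial_\lambda\ln R=\frac S2,\qquad \partial_u^2\ln R=-\sum_k\frac{k_x^2}{e_k}\left(\frac1{e_k}-\frac1{e_k+2\nu v_k}\right). \tag{27}$$

Averaging over the three axes replaces $k_x^2/e_k$ by $2/3$. The derivatives of $\ln F(1)$ give the sums (13). So Eq. (10) becomes

$$\begin{aligned}\langle\hat N_1\rangle_\varrho&=(1-\nu)N-T\left[\alpha+\tfrac12S+O(\Lambda^5N^{-1/6})\right],\\ \tfrac13\beta\langle\hat{\mathbf P}^2\rangle_\varrho&=(1-\nu)N-T\left[\tfrac23(\alpha+S)+O(\Lambda^5N^{-1/6})\right].\end{aligned} \tag{28}$$

We have also shown that ${\rm Tr}\,\varrho\ge F_0R_0/2\ge e^{-\Lambda}Z_0/2$.

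### D. Passage to the Gibbs State

Let $A=e^{-\beta H/2}$, $A_0=e^{-\beta H_0/2}$, and $B=A_0e^{-\beta W/2}$. Then $AA^\dagger=e^{-\beta H}$ and $BB^\dagger=\varrho$.

By the Feynman-Kac formula, the symmetrized kernels of these operators are integrals over the same positive measure on paths $X(\tau)$, $0\le\tau\le\beta/2$. The weight is $1$ for $A_0$. The weights for $A$ and $B$ lie in $(0,1]$, and their ratio is $e^{-U}$, where

$$U=\int_0^{\beta/2}[W(X(\tau))-W(X(0))]\,d\tau.$$

Let $I$ be the part of the kernel $A_0$ coming from paths with $|U|>\delta$, where $0<\delta<1$. Pointwise, $|A-B|\le2\delta B+I$ and $I^2\le A_0I$. Hence

$$\|A-B\|_2\le2\delta\|B\|_2+\left[Z_0\,{\mathbb P}_0(|U|>\delta)\right]^{1/2}, \tag{29}$$

where ${\mathbb P}_0$ is the normalized measure of closed ideal-gas paths of duration $\beta$.

To bound this probability, note that for real $\kappa$

$$e^{\kappa W}H_0e^{-\kappa W}=H_0+\frac\kappa2(\nabla W\cdot\nabla+\nabla\cdot\nabla W)-\frac{\kappa^2}2|\nabla W|^2 .$$

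The middle operator is anti-Hermitian and generates a unitary group. We apply the Trotter formula to the three terms and the Hölder inequality to the resulting product. Equation (4) and the lower semicontinuity of Schatten norms give

$$\|e^{\kappa W}e^{-\tau H_0}e^{-\kappa W}\|_{\beta/\tau}\le Z_0^{\tau/\beta}e^{\tau\kappa^2N\Lambda^2/2}.$$

A second use of the Hölder inequality yields

$${\mathbb E}_0\,e^{\kappa[W(X(\tau))-W(X(0))]}=\frac1{Z_0}{\rm Tr}\left[e^{-(\beta-\tau)H_0}e^{\kappa W}e^{-\tau H_0}e^{-\kappa W}\right]\le e^{\tau\kappa^2N\Lambda^2/2}. \tag{30}$$

By Jensen's inequality in $\tau$, it follows that ${\mathbb E}_0e^{\kappa U}\le\exp(\kappa^2\beta^3N\Lambda^2/16)$. Therefore

$${\mathbb P}_0(|U|>\delta)\le2\exp\left(-\frac{4\delta^2}{\beta^3N\Lambda^2}\right).$$

Choose $\delta^2=\beta^3N\Lambda^3$, which makes the right-hand side $2e^{-4\Lambda}$. Since $Z_0\le2e^\Lambda\|B\|_2^2$, Eq. (29) gives

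$$\|A-B\|_2\le3\delta\|B\|_2,\qquad \delta\le C\Lambda^{3/2}N^{-1/2}. \tag{31}$$

It remains to control the unbounded operator $\hat P_x$. The operator $H_0-u\hat P_x+Nu^2/2$, with real $u$, is the kinetic energy in a constant vector potential. Its path weights differ from those of $H_0$ only by phases. Hence $\langle e^{\beta u\hat P_x}\rangle\le e^{\beta Nu^2/2}$, both in the Gibbs state and in $\varrho$. Taking $u=\pm(\beta N)^{-1/2}$ and using $x^4\le24\cosh x$, we find in both states

$$\langle(\beta\hat P_x^2)^2\rangle\le CN^2. \tag{32}$$

Trivially, $\hat N_1^2\le N^2$. For $\hat O=\hat N_1$ or $\hat O=\beta\hat P_x^2$, the Schwarz inequality gives

$$|{\rm Tr}\,\hat O(AA^\dagger-BB^\dagger)|\le(\|\hat OA\|_2+\|\hat OB\|_2)\|A-B\|_2\le CN\delta\|B\|_2^2.$$

The two normalizations have the ratio $1+O(\delta)$. Thus

$$|\langle\hat O\rangle-\langle\hat O\rangle_\varrho|\le CN\delta\le CT\Lambda^{3/2}N^{-1/6}. \tag{33}$$

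### E. Four-Thirds Relation

Equations (6), (28), and (33) prove the main result.

**Theorem.** *Fix $0<T/T_c<1$. Uniformly over all potentials satisfying conditions (2), the exact canonical Gibbs state has, as $N\to\infty$,*

$$n_0=\nu+\frac TN\left[\alpha+\frac S2+O(\Lambda^5N^{-1/6})\right], \tag{34}$$

$$n_s=\nu+\frac TN\left[\frac{2\alpha}3+\frac{2S}3+O(\Lambda^5N^{-1/6})\right]. \tag{35}$$

*The errors in the brackets are at most $O(N^{-1/24})$.*

Let $n_0^{\rm id}$ and $n_s^{\rm id}$ refer to the ideal gas at the same $N$ and $T$, for which $S=0$. Suppose that $S$ stays away from zero, as it does for any fixed $v_k$ not all vanishing at $k\neq0$. Then interactions increase both fractions, and

$$\lim_{N\to\infty}\frac{n_s-n_s^{\rm id}}{n_0-n_0^{\rm id}}=\frac43 . \tag{36}$$

This ratio is independent of the temperature and of the strength, range, and anisotropy of the potential.

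The difference of the fractions is

$$n_s-n_0=\frac T{6N}\left[S-2\alpha+o(1)\right]. \tag{37}$$

For large $N$, therefore, $n_s>n_0$ if $\liminf S>2\alpha\approx0.903$, while $n_s<n_0$ if $\limsup S<2\alpha$. The second case is a finite-size effect, which the interaction has to overcome.

To reach contact interactions, take $v_k=g\,e^{-k^2/K^2}$ with $g=4\pi a_sN$, where $a_s$ is the Born scattering length. Let

$$g\to\infty,\qquad g/K^2\to0,\qquad gK^4\le N^{1/40}.$$

The range of the potential is then much smaller than the healing length, which is much smaller than the box. After the rescaling $k\to k\sqrt{\nu g}$, the quantity $S/\sqrt{\nu g}$ becomes a Riemann sum. It is dominated by that of the integrable decreasing function $2/[e_k(e_k+2)]$, and tends to

$$\int\frac2{e_k(e_k+2)}\,\frac{d\mathbf k}{(2\pi)^3}=\frac1\pi .$$

In the variables $t=T/\rho^{2/3}$ and $\gamma=\rho^{1/3}a_s$ of Ref. [1], with density $\rho=N$, we obtain

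$$n_0-\nu\simeq t\sqrt{\frac{\gamma\nu}\pi},\qquad n_s-n_0\simeq\frac t3\sqrt{\frac{\gamma\nu}\pi}>0. \tag{38}$$

In this limit, the inequality of Ref. [1] holds for the many-body system itself, at every $0<T/T_c<1$.

## 4. Arbitrary Interaction Strength

We now consider the infinite system in approximations with a gapless Bogolubov spectrum. Lengths are measured in units of $\rho^{-1/3}$. The temperature is then $t$, with $t_c=2\pi/\zeta(3/2)^{2/3}$ and $\nu=1-(t/t_c)^{3/2}$.

### A. General Inequality

Let $\omega_k=e_k+\Delta_k$ and $\varepsilon_k=\sqrt{e_k(e_k+2\Delta_k)}$. The fractions are

$$n_0=1-\int n_k\frac{d\mathbf k}{(2\pi)^3},\qquad n_s=1-\int q_k\frac{d\mathbf k}{(2\pi)^3}, \tag{39}$$

$$n_k=\frac{\omega_k}{2\varepsilon_k}\coth\frac{\varepsilon_k}{2t}-\frac12,\qquad q_k=\frac{k^2}{12t\sinh^2(\varepsilon_k/2t)}. \tag{40}$$

We allow any $\Delta_k\ge0$ that is not zero almost everywhere and makes the integrals converge. The theory of Refs. [1,3] has $\Delta_k=s^2$, where $s$ is the sound velocity. The Bogolubov theory for any positive definite potential is also included.

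Put $x=e_k/2t$ and $y=\varepsilon_k/2t\ge x$. Then

$$n_k=\frac{x^2+y^2}{4xy}\coth y-\frac12,\qquad q_k=\frac x{3\sinh^2y}.$$

Clearly $\partial q_k/\partial y<0$. Direct differentiation gives

$$xy\sinh^2y\;\frac{\partial(4n_k-3q_k)}{\partial y}=(y^2-x^2)\left(\frac{\sinh2y}{2y}-1\right)+2x^2(y\coth y-1)>0. \tag{41}$$

At $y=x$, both integrals in Eq. (39) equal $1-\nu$. Integrating the two monotonicity statements over momenta gives $n_s>\nu$ and $3(n_s-\nu)>4(n_0-\nu)$. Equivalently, *at every positive temperature and for any interaction strength,*

$$n_s-n_0>\frac14(n_s-\nu)>0. \tag{42}$$

No self-consistency equation was used, so the inequality holds on every branch of solutions and for every regularization.

The sign condition on $\Delta_k$ cannot be dropped. Indeed, $\partial(n_k-q_k)/\partial y>0$ at $y=x$. A function $\Delta_k$ that is slightly negative on a momentum shell and zero elsewhere therefore gives $n_s<n_0$.

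### B. Small Sound Velocity

Let $\Delta_k=s^2$, and take $\varepsilon$ as the integration variable. Then

$$\omega=\sqrt{\varepsilon^2+s^4},\qquad e_k=\omega-s^2,\qquad \frac{d\mathbf k}{(2\pi)^3}=\frac{\sqrt{e_k}\,\varepsilon\,d\varepsilon}{\sqrt2\,\pi^2\omega}.$$

With $f=(e^{\varepsilon/t}-1)^{-1}$, define

$$J(s,t)=\frac1{\sqrt2\,\pi^2}\int_0^\infty\left(\frac t\varepsilon-f\right)\frac{\sqrt{e_k}}\omega\,d\varepsilon>0. \tag{43}$$

Because $\sqrt{e_k}/\omega\le\varepsilon^{-1/2}$, this function is continuous down to $s=0$. The elementary integral $\int\varepsilon_k^{-2}d\mathbf k/(2\pi)^3=1/(2\pi s)$ gives

$$s^2\int\frac f{\varepsilon_k}\frac{d\mathbf k}{(2\pi)^3}=\frac{ts}{2\pi}-s^2J. \tag{44}$$

The uncondensed fraction is

$$1-n_0=\frac{s^3}{3\pi^2}+\frac1{\sqrt2\,\pi^2}\int_0^\infty f\sqrt{e_k}\,d\varepsilon .$$

At fixed $\varepsilon$, we have $\partial_s\sqrt{e_k}=-s\sqrt{e_k}/\omega$. Differentiating, using Eq. (44), and integrating back, we get the identity

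$$n_0=\nu+\frac{ts}{2\pi}-\frac{s^3}{3\pi^2}-\int_0^ss'J(s',t)\,ds'. \tag{45}$$

For the superfluid fraction we use $0\le\sinh^{-2}x-\sinh^{-2}y\le C(x^{-2}-y^{-2})$, which holds because $y^3\cosh y/\sinh^3y$ is bounded. After the rescaling $k\to sk$, dominated convergence gives, as $s\to0$,

$$n_s-\nu\simeq\frac{2t}3\int\left(\frac1{e_k}-\frac1{e_k+2s^2}\right)\frac{d\mathbf k}{(2\pi)^3}=\frac{2ts}{3\pi}, \tag{46}$$

locally uniformly in $t>0$. Hence $(n_s-n_0)/(n_s-\nu)\to1/4$, and *the constant in inequality (42) is optimal.*

The terms linear in $s$ in Eqs. (45) and (46) are missing from Eqs. (73) and (75) of Ref. [1]. They dominate near $t_c$.

### C. Critical Region

In the self-consistent theory, the sound velocity satisfies

$$s^2=4\pi\gamma(n_0+\sigma). \tag{47}$$

By Eq. (44), the anomalous average of Ref. [1] is

$$\sigma=\frac{2s^2}{\pi^{3/2}}\sqrt{\gamma n_0}-\frac{ts}{2\pi}+s^2J, \tag{48}$$

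while Ref. [3] uses, in the critical region,

$$\sigma=-\frac{ts}{2\pi}. \tag{49}$$

The standard integral $\int_0^\infty x^{-1/2}[(e^x-1)^{-1}-x^{-1}]\,dx=\sqrt\pi\,\zeta(1/2)$ gives

$$J(0,t_c)=\frac1{2\pi\gamma_*},\qquad \gamma_*=\frac{\zeta(3/2)^{1/3}}{2|\zeta(1/2)|}\approx0.4715. \tag{50}$$

With the average (48), the terms linear in $s$ cancel in Eq. (47). As $s\to0$ and $t\to t_c$, that equation becomes

$$\nu=\frac{s^2}{4\pi}\left[\frac1\gamma-\frac1{\gamma_*}+o(1)\right]. \tag{51}$$

For $\gamma<\gamma_*$, the intermediate value theorem provides solutions with $s\to0$ as $t\uparrow t_c$. For $\gamma>\gamma_*$, the two sides have opposite signs at small $s$, so all solutions stay away from $s=0$. Since $n_s-\nu$ increases strictly with $s$, the superfluid fraction then cannot vanish at $t_c$. The authors of Ref. [1] cautioned that their critical results are only approximate for $\gamma>0.4$. Equation (51) shows that above $\gamma_*$ they fail qualitatively.

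With the average (49), Eq. (47) reads

$$\nu=\frac{s^2}{4\pi\gamma}+\frac{s^3}{3\pi^2}+\int_0^ss'J(s',t)\,ds'. \tag{52}$$

The right-hand side increases strictly from zero to infinity. Thus there is exactly one solution for every $\gamma>0$ and $0<t<t_c$, and it obeys $s^2\le4\pi\gamma\nu$. This proves the continuous vanishing found numerically in Ref. [3].

For the vanishing solutions of either version, Eqs. (45) and (46) now give

$$s^2\simeq\frac{4\pi\gamma\nu}{1\mp\gamma/\gamma_*},\qquad n_0\simeq\frac{t_cs}{2\pi},\qquad \frac{n_s}{n_0}\to\frac43 . \tag{53}$$

The upper sign belongs to Eq. (48) and the lower sign to Eq. (49). Both fractions vanish as $(t_c-t)^{1/2}$, with a ratio independent of $\gamma$. This replaces Eqs. (78)-(80) of Ref. [1].

## 5. Discussion

The conclusion $n_s>n_0$ of Ref. [1] has been strengthened in two ways. For the many-body Hamiltonian, Eqs. (34) and (35) give both fractions with a proved error. They imply the ratio (36), the criterion (37), and the strict inequality (38). Within the mean-field description, Eq. (42) gives a sharp bound at all temperatures and interaction strengths.

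The two results have different scopes. The many-body theorem involves no approximation of the state, but under conditions (2) the gas parameter tends to zero as $N$ grows. It does not cover the thermodynamic limit at a fixed gas parameter, or the fluctuation region around $T_c$. The exponent $1/40$ has not been optimized.

Section 4 puts no restriction on the interaction strength, but it concerns the approximate expressions (39). In particular, the exponent $1/2$ in Eq. (53) belongs to the mean-field equations, while the real gas is expected to have the exponents of the three-dimensional XY model. We have examined the continuity of the fractions at fixed density, and not the thermodynamic stability of the solutions.

## References

[1] V.I. Yukalov and E.P. Yukalova, Phys. Rev. A **76**, 013602 (2007); arXiv:0707.1233.

[2] L. Olivares-Quiroz and V. Romero-Rochín, J. Phys. B **43**, 205302 (2010).

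[3] V.I. Yukalov and E.P. Yukalova, *Bose-Einstein condensation in self-consistent mean-field theory*, arXiv:1404.4848.

[4] N. Prokof'ev, O. Ruebenacker, and B. Svistunov, Phys. Rev. A **69**, 053625 (2004).

[5] B. Capogrosso-Sansone et al., New J. Phys. **12**, 043010 (2010).

[6] K. Huang and H.-F. Meng, Phys. Rev. Lett. **69**, 644 (1992).

[7] E.H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. B **66**, 134529 (2002).

[8] M. Könenberg, T. Moser, R. Seiringer, and J. Yngvason, arXiv:1407.3568.

[9] A. Deuchert and R. Seiringer, Arch. Ration. Mech. Anal. **236**, 1217 (2020).

[10] A. Deuchert, P.T. Nam, and M. Napiórkowski, *The Gibbs state of the mean-field Bose gas*, arXiv:2501.19396.

[11] A. Deuchert, M. Napiórkowski, and B. Ruba, arXiv:2609.12804.

[12] OpenAI, *Bose-Einstein condensation at positive temperature in the dilute hard-sphere gas* and *Quantum depletion and momentum distribution in the dilute hard-sphere Bose gas*, preprints (2026), github.com/openai/math.

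[13] J. Fröhlich, A. Knowles, B. Schlein, and V. Sohinger, J. Amer. Math. Soc. **35**, 955 (2022).

[14] H. Tamura and K.R. Ito, Commun. Math. Phys. **263**, 353 (2006).

[15] E.B. Davies, *Heat Kernels and Spectral Theory* (Cambridge University Press, 1989).

[16] R.J. Adler and J.E. Taylor, *Random Fields and Geometry* (Springer, 2007), Theorems 1.3.3 and 2.1.1.
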